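# Determining Incompressible Flows from One Scalar Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurements inside a moving fluid often provide only one scalar field, such as a velocity component, the speed, or the pressure. We ask whether the history of this field determines the flow. This is Charney's question for the Navier–Stokes and Euler equations.

We show that, for generic flows in any dimension $n\ge2$, the answer is positive for *every* non-constant polynomial in the velocity and its spatial derivatives, and for every non-constant polynomial in the velocity and the pressure. For periodic flows, the velocity is a rational function of finitely many derivatives of the data at the same point. In arbitrary domains we obtain uniqueness and Hölder stability without boundary conditions. Under a generic steady force, one velocity component, the speed, or the pressure determines every smooth viscous flow.

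## 1. Introduction

Many instruments that look inside a fluid return a **single scalar field**. A Doppler radar or an ultrasound probe sees the velocity along its beam, a hot-wire probe responds to a speed, and a Pitot tube gives the total pressure. In data assimilation one tries to recover the missing variables from the history of such a field and the equations of motion. Charney, Halem and Jastrow [5] proposed that the history of one field, in their case the temperature, determines the state of the atmosphere. Numerical experiments have supported this idea, for instance for single-Doppler data [19] and for turbulent convection [12].

Rigorous results are available for several models. Exact diagnostic equations for the wind in a barotropic model were derived in [13], and Charney's conjecture was proved for the planetary geostrophic model in [9]. For incompressible flows, the closest results build on the algorithm of [1]. One velocity component determines a two-dimensional Navier–Stokes flow [8], and two components suffice for the three-dimensional Leray-$\alpha$ model [10]. The results of [3] for the three-dimensional Navier–Stokes equations use all three components. For the linear Stokes system, the axial component suffices in generic cylinders [16]. To our knowledge, it has remained open whether one velocity component, the speed, or the pressure determines a three-dimensional Navier–Stokes or Euler flow.

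Some flows must be excluded. The unforced solutions
$$u=\pm(e^{-\nu t}\sin x_2,\,0,\,0),\qquad p=0\tag{1.1}$$
have the same third component, speed, pressure and enstrophy density. Our aim is to show that such ambiguity is exceptional, whichever field is measured.

We linearize about two flows that produce the same data. The two linearized systems then have a common part, and a calculation with principal symbols forces the flows to coincide. We carry this out in a differential field, where a statement about linearizations yields exact nonlinear identities. The two flows therefore need not be close.

Several ingredients are known. Douglis–Nirenberg symbols [7] were used to study linearized problems with internal data by Kuchment and Steinhauer [15] and by Bal [2]. The algebraic formulation of observability is due to Diop and Fliess [6]; see [4] for parameter identification in partial differential equations. Linearization by Kähler differentials is due to Johnson [14]. Theorem 3.3 is analogous to Nishioka's theorem on the independence of distinct Painlevé transcendents [18].

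The text is organized as follows. Section 2 fixes the class of data and the algebraic tools. Section 3 treats generic flows under an arbitrary analytic steady force, which may be zero. Section 4 treats arbitrary flows under a generic steady force. The lemmas are proved in Section 5, and Section 6 collects some remarks.

Our main results are Theorems 3.4, 3.6 and 4.1.

## 2. Preliminaries

Let $n\ge2$, and let $\Omega$ be a connected open subset of $\mathbb R^n$ or the torus $\mathbb T^n$. Denote by $\mathcal O$ the ring of real-analytic functions on $\Omega$ and by $k$ its field of fractions. We study
$$\partial_tu+u\cdot\nabla u+\nabla p-\nu\Delta u=f,\qquad \operatorname{div}u=0,\tag{2.1}$$
with known $\nu\ge0$ and $f\in\mathcal O^n$.

For a list of unknowns $Y$, let $\mathcal O\{Y\}$ be the ring of polynomials, with coefficients in $\mathcal O$, in $Y$ and its space-time derivatives.

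We call $\partial_x^\beta u_j$ a *free derivative* if $j<n$, or if $j=n$ and $\beta_n=0$. Incompressibility expresses all other spatial derivatives of $u$ through these. Let $\mathcal J\subset\mathcal O\{u\}$ be the ring of polynomials in the free derivatives.

Finitely many free derivatives at a point can be prescribed arbitrarily by a smooth divergence-free field with small support and zero mean. Indeed, take a polynomial divergence-free field with these derivatives, write it as the divergence of an antisymmetric matrix, and cut off the matrix.

An **observable** is an element $F$ of $\mathcal J\setminus\mathcal O$ or of $\mathcal O[u,p]\setminus\mathcal O$. The corresponding data is $g=F[u,p]$. Examples for $n=3$ are
$$u_3,\quad x\cdot u,\quad |u|^2,\quad p,\quad p+\tfrac12|u|^2,\quad |\operatorname{curl}u|^2,\quad u\cdot\operatorname{curl}u .$$

Differential rings will be commutative $\mathbb Q$-algebras with commuting derivations $\partial_t,\partial_1,\dots,\partial_n$. On $k$ these are the usual ones, with $\partial_t=0$. The next two lemmas are forms of the differential Nullstellensatz.

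**Lemma 2.1.** *Let $\mathcal E$ be a differential ideal in a differential ring, and let $S\ni1$ be a multiplicative set disjoint from $\mathcal E$. There is a differential homomorphism into a differential field that vanishes on $\mathcal E$ and nowhere on $S$.*

**Lemma 2.2.** *Let $\mathcal E\subset\mathcal O\{Y\}$ be a differential ideal, let $a\in\mathcal O\{Y\}$, and let $\mathcal J_0\supset\mathcal O$ be a subring. Suppose that $a$ vanishes at every solution of $\mathcal E$, in a differential field $K\supset k$, at which no nonzero element of $\mathcal J_0$ vanishes. Then there is a nonzero $P\in\mathcal J_0$ such that, for each space-time multi-index $\beta$, some power of $a\,\partial^\beta P$ belongs to $\mathcal E$.*

Let $K\supset k$ be a differential field and let $M=\Omega_{K/k}$ be its space of Kähler differentials. Elements of $K$ are algebraically independent over $k$ if and only if their differentials are linearly independent over $K$. The derivations act on $M$ by
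$$\partial(a\,db)=(\partial a)\,db+a\,d(\partial b),$$
see [14]. Applying $d$ to a differential equation thus gives its usual linearization.

The ring $D=K[\partial_1,\dots,\partial_n]$ of spatial differential operators is a Noetherian domain. It has a skew field of fractions $\Psi$, and localization is exact [17, Chs. 1–2]. The elements of $\Psi$ serve as pseudo-differential operators. Order and principal symbol extend to them by
$$\operatorname{ord}(B^{-1}C)=\operatorname{ord}C-\operatorname{ord}B,\qquad \sigma(B^{-1}C)=\sigma(C)/\sigma(B)\in K(\xi),$$
where $\sigma(\partial_j)=\xi_j$. We write $\Psi^m$ for the operators of order at most $m$, and $\sigma_m$ for the symbol of order $m$ on $\Psi^m$. It is additive, with kernel $\Psi^{m-1}$.

Differentiation of coefficients extends to derivations $A\mapsto[\partial_t,A]$ and $A\mapsto[\partial_j,A]$ of $\Psi$. By the quotient rule, they preserve $\Psi^m$ and differentiate the coefficients of $\sigma_m(A)$. For $u\in K^n$ put
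$$H_u=\partial_t+u\cdot\nabla-\nu\Delta,\qquad X=\sum_j\xi_j\partial_j .$$
Here $X$ is a derivation of $K(\xi)$ with $X\xi_j=0$. Since symbols commute, $[u\cdot\nabla,A]\in\Psi^m$ for $A\in\Psi^m$. Also $[\Delta,A]=2\sum_j[\partial_j,A]\partial_j$ modulo $\Psi^m$. Hence
$$[H_u,A]\in\Psi^{m+1},\qquad \sigma_{m+1}([H_u,A])=-2\nu X\sigma_m(A).\tag{2.2}$$

We will work in the left $\Psi$-vector space $\widehat M=\Psi\otimes_DM$, on which $\partial_t$ acts by the Leibniz rule. An element of $M$ vanishes in $\widehat M$ exactly when a nonzero operator in $D$ annihilates it.

Finally, consider finitely many linear differential relations, with coefficients in $K$, among $y_1,\dots,y_r\in M$. Assign integer weights $\omega_j$ to the $y_j$, and give $\partial^\alpha y_j$ the weight $|\alpha|+\omega_j$. In each relation keep the terms of highest weight, and then replace $\partial_t$ by $0$, $\partial_j$ by $\xi_j$, and $y_j$ by an unknown $\hat y_j$. We call the system *generically elliptic* if this Douglis–Nirenberg symbol has trivial kernel over $K(\xi)$.

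**Lemma 2.3.** *Let $y_1,\dots,y_r$ satisfy a generically elliptic system.*

1. *If the system does not involve $\partial_t$, then all $y_j$ vanish in $\widehat M$.*
2. *In general, each $y_j$ with $\partial_ty_j=0$ vanishes in $\widehat M$.*

## 3. Determination of generic flows

Let $(u,p)$ solve (2.1) in a differential field $K\supset k$. We call this solution *free* if no nonzero element of $\mathcal J$ vanishes at $u$. Linearizing (2.1) and the equation $\Delta p=\operatorname{div}f-\sum\partial_iu_j\,\partial_ju_i$, we find in $\widehat M$
$$
\begin{gathered}
du_n=-\partial_n^{-1}\sum_{j<n}\partial_j\,du_j,\qquad dp=-2\Delta^{-1}\sum_{i,j}(\partial_iu_j)\,\partial_j\,du_i,\\
H_u\,du=-(du\cdot\nabla)u-\nabla dp .
\end{gathered}\tag{3.1}
$$
In particular,
$$H_u\,du_i\in\sum_{j<n}\Psi^0\,du_j .\tag{3.2}$$
Thus the $\Psi$-span $V(u)$ of the $du_j$ contains $dp$ and is invariant under $\partial_t$.

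**Lemma 3.1.** *If $(u,p)$ is free, then $du_1,\dots,du_{n-1}$ is a basis of $V(u)$. Moreover, $d(F[u,p])$ is a nonzero element of $V(u)$ for every observable $F$.*

**Lemma 3.2.** *For any solution $(u,p)$, every $\partial_t$-invariant subspace of $V(u)$ has a basis $z$, written as a column, such that $H_uz=Cz$ with all entries of $C$ in $\Psi^0$.*

Both lemmas are proved in Section 5.

### 3.1. Two flows with the same data

**Theorem 3.3.** *Let $(u,p)$ and $(\tilde u,\tilde p)$ solve (2.1) in $K$, and let $(u,p)$ be free. If $F[u,p]=F[\tilde u,\tilde p]$ for some observable $F$, then $u=\tilde u$.*

**Proof.** Put $w=u-\tilde u$, so that $H_{\tilde u}=H_u-w\cdot\nabla$.

*Step 1: a transport equation for a symbol.* The space $N=V(u)\cap V(\tilde u)$ is $\partial_t$-invariant. It contains $d(F[u,p])$, so it is nonzero by Lemma 3.1. Lemma 3.2 gives two bases $z,\tilde z$ of $N$ with
$$H_uz=Cz,\qquad H_{\tilde u}\tilde z=\tilde C\tilde z,$$
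where $C$ and $\tilde C$ have entries in $\Psi^0$. Writing $\tilde z=Sz$, we obtain
$$[H_u,S]-(w\cdot\nabla)\circ S=\tilde CS-SC .$$
Let $m$ be the largest order of an entry of $S$, and let $s\neq0$ be the symbol of an entry of that order. The right-hand side has order at most $m$. By (2.2),
$$2\nu Xs+(w\cdot\xi)\,s=0.\tag{3.3}$$
If $\nu=0$, this gives $w=0$. Assume from now on that $\nu>0$.

*Step 2: factorization.* The symbol $s$ is a quotient of homogeneous polynomials. Write $s=r\prod_is_i^{n_i}$, where $r\in K\setminus\{0\}$, the $n_i$ are nonzero integers, and the $s_i\in K[\xi]$ are homogeneous, irreducible and pairwise non-proportional. Normalize each $s_i$ so that one of its coefficients equals $1$.

By (3.3), the sum $Xr/r+\sum n_iXs_i/s_i$ is a polynomial. Hence $s_i$ divides $Xs_i$. Comparing degrees, we find $b_i\in K^n$ with
$$Xs_i=(b_i\cdot\xi)\,s_i,\qquad w=-2\nu\Big(\frac{\nabla r}{r}+\sum_in_ib_i\Big).\tag{3.4}$$

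*Step 3: $dw=0$ in $\widehat M$.* Apply $d$ to the coefficients of the first identity in (3.4):
$$X\,ds_i=(b_i\cdot\xi)\,ds_i+(db_i\cdot\xi)\,s_i .$$
This is a linear system without time derivatives. Its unknowns are the differentials of the non-normalized coefficients of $s_i$, to which we give weight $0$, and the components of $db_i$, to which we give weight $1$.

Since $\xi$ is in use, denote the symbol variable by $\eta$. The kernel of the symbol is described by
$$(\xi\cdot\eta)\,\hat s(\xi)=(\hat b\cdot\xi)\,s_i(\xi)\quad\text{in }K(\eta)[\xi],$$
where the normalized monomial does not occur in $\hat s$.

As $n\ge2$, the polynomial $\xi\cdot\eta$ is primitive over $K[\eta]$. By Gauss's lemma it cannot divide $s_i$, which is independent of $\eta$. Hence $\hat b=\mu\eta$ and $\hat s=\mu s_i$ for some $\mu\in K(\eta)$. The normalization gives $\mu=0$. The system is therefore generically elliptic, and $db_i=0$ in $\widehat M$ by Lemma 2.3.

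Now (3.4) gives $dw=-2\nu\nabla(dr/r)$. Since $\operatorname{div}w=0$, we have $\Delta(dr/r)=0$. But $\Delta$ is invertible in $\Psi$, so $dr=0$ and $dw=0$ in $\widehat M$.

*Step 4: conclusion.* We now have $d\tilde u=du$. Subtracting the relations (3.2) for the two flows gives
$$(w\cdot\nabla)\,du_1\in\sum_{j<n}\Psi^0\,du_j .$$
The $du_j$ with $j<n$ are independent over $\Psi$. Hence $w\cdot\nabla\in\Psi^0$, which means that $w=0$. $\square$

### 3.2. An inversion formula for periodic flows

Let $\Omega=\mathbb T^n$ and let $f$ have zero mean. By a *periodic flow* we mean a smooth solution of (2.1) on some $[0,T)\times\mathbb T^n$, with $u$ and $p$ of zero spatial mean. Let $\mathcal X$ be the Fréchet space of smooth divergence-free fields of zero mean.

We use two classical facts. First, each $u_0\in\mathcal X$ is the initial velocity of a periodic flow. Second, if $\nu>0$ and $n\le3$, a periodic flow is real-analytic in $(t,x)$ for $0<t<T$ [11].

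**Theorem 3.4.** *Let $\nu\ge0$ and let $F$ be an observable. There are differential polynomials $A=(A_1,\dots,A_n)$ and $B$ in one scalar unknown, with coefficients in $\mathcal O$, such that the following hold.*

1. *Every periodic flow satisfies*
$$B[g]\,u=A[g],\qquad g=F[u,p].\tag{3.5}$$
2. *The set $\mathcal G$ of initial velocities for which $B[g](0,\cdot)\not\equiv0$ is open and dense in $\mathcal X$. For a residual set of initial velocities, $B[g](0,\cdot)$ is nonzero on a dense set, so that (3.5) recovers $u_0$.*
3. *Let $\nu>0$, $n\le3$ and $u_0\in\mathcal G$. Then $u=A[g]/B[g]$ almost everywhere. The values of $g$ on any nonempty open subset of $(0,T)\times\mathbb T^n$ determine the flow among all periodic flows on $[0,T)$.*

**Remark 3.5.** The polynomials depend only on $\nu$, $f$ and $F$. The condition $B[g]\ne0$ involves the data alone. Where it holds, the velocity is a locally Lipschitz function of finitely many derivatives of $g$ at the same point.

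**Proof.** For $G\in\mathcal O\{u,p\}$, let $G_0[u_0]$ be the restriction of $G[u,p]$ to $t=0$. The initial values of $p$ and of all time derivatives are computed from $u_0$ and $f$ by products, derivatives and $\Delta^{-1}$. Thus $G_0:\mathcal X\to C^\infty(\mathbb T^n)$ is a continuous polynomial map, and it takes analytic fields to analytic functions.

Let $I$ be the differential ideal of those $G$ that vanish on all periodic flows. Since (2.1) is autonomous, $G\in I$ if and only if $G_0\equiv0$.

We claim that $I$ is prime. Let $G,G'\notin I$. By density there are analytic $u_0,u_1\in\mathcal X$ with $G_0[u_0]\not\equiv0$ and $G'_0[u_1]\not\equiv0$. Evaluated at $(1-\epsilon)u_0+\epsilon u_1$, both $G_0$ and $G_0'$ are nonzero elements of the domain $\mathcal O[\epsilon]$. Hence $GG'\notin I$.

Since free derivatives can be prescribed, $I\cap\mathcal J=0$. So the fraction field $K_1$ of $\mathcal O\{u,p\}/I$ contains $k$, and $(u,p)$ is a free solution in $K_1$. Let $K_0\subset K_1$ be the differential subfield generated by $k$ and $F[u,p]$.

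Suppose that $u_j\notin K_0$ for some $j$. Then $a=u_j\otimes1-1\otimes u_j$ is a nonzero element of the differential ring $K_1\otimes_{K_0}K_1$. This ring is reduced, because the characteristic is zero.

Apply Lemma 2.1 to the zero ideal and the powers of $a$. We get two embeddings of $K_1$ into a differential field that agree on $K_0$ and differ on $u_j$. This contradicts Theorem 3.3.

Thus every $u_j$ lies in $K_0$. Clearing denominators gives (3.5), with $G:=B[F[u,p]]\notin I$. This proves (1).

The set where a nonzero continuous polynomial map does not vanish is open and dense. This applies to $G_0$, which gives the first part of (2). Next choose an analytic $u_*\in\mathcal G$ and a dense sequence of points $x^{(i)}$ with $G_0[u_*](x^{(i)})\ne0$. Each set $\{u_0:G_0[u_0](x^{(i)})\neq0\}$ is open and dense. Their intersection is the required residual set.

In (3), the function $B[g]$ is analytic for $t>0$, and by continuity at $t=0$ it is not identically zero. Its zero set therefore has measure zero. If a second flow has the same data on an open set, then (3.5) shows that the velocities agree on a nonempty open set. By analyticity they agree everywhere, and then so do the normalized pressures. $\square$

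### 3.3. Arbitrary domains

We now drop periodicity and impose no boundary conditions.

**Theorem 3.6.** *Let $\nu\ge0$ and let $F$ be an observable. There is a nonzero $P\in\mathcal J$ with the following properties. Let $(u,p)$ and $(\tilde u,\tilde p)$ be smooth solutions of (2.1) in an open set $U\subset\mathbb R\times\Omega$, with data $g$ and $\tilde g$.*

1. *If $g=\tilde g$ in $U$, then $u=\tilde u$ on the closure in $U$ of the set $\{P[u]\ne0\}$.*
2. *Fix $(u,p)$ and a closed ball $Z\subset U$ in which $P[u]$ has no zero of infinite order. There are $\ell\in\mathbb N$ and $\theta>0$, and for every $R$ a constant $C$, such that*
$$\|u-\tilde u\|_{C(Z)}\le C\,\|g-\tilde g\|_{L^2(Z)}^{\theta}\tag{3.6}$$
*whenever $\|(\tilde u,\tilde p)\|_{C^\ell(Z)}\le R$.*

**Remark 3.7.** The polynomial $P$ involves only the velocity at one instant. Ambiguity is thus confined to regions where the velocity satisfies a fixed nontrivial spatial differential equation.

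Since free derivatives can be prescribed, the fields for which $P[u]\neq0$ on a dense subset of $\Omega$ are residual among smooth divergence-free fields. If $u$ is analytic and $U$ is connected, one point with $P[u]\neq0$ gives uniqueness in all of $U$ and (3.6) for every $Z$.

**Proof.** Let $\mathcal E$ be the differential ideal generated by the equations (2.1) for both flows and by $F[u,p]-F[\tilde u,\tilde p]$. By Theorem 3.3, Lemma 2.2 applies with $\mathcal J_0=\mathcal J$ and $a=|u-\tilde u|^2$.

We obtain $P$ and, for each $\beta$, an identity valid for every pair of smooth solutions:
$$\big(|u-\tilde u|^2\,\partial^\beta P[u]\big)^N=\sum_{|\alpha|\le m}C_\alpha[u,p,\tilde u,\tilde p]\;\partial^\alpha(g-\tilde g).\tag{3.7}$$
Here $N$, $m$ and the differential polynomials $C_\alpha$ depend on $\beta$. The case $\beta=0$ gives (1).

For (2), compactness provides finitely many $\beta$ such that the functions $\partial^\beta P[u]$ have no common zero in $Z$. We may use the same $N$ and $m$ for all of them. For $\ell$ large enough, (3.7) yields
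$$\|u-\tilde u\|_{C(Z)}^{2N}\le C\|g-\tilde g\|_{C^m(Z)},$$
and $g-\tilde g$ is bounded in $C^{m+1}(Z)$. The Gagliardo–Nirenberg inequality between $L^2(Z)$ and $C^{m+1}(Z)$ now gives (3.6). $\square$

## 4. Determination of all flows under a generic steady force

A statement about generic flows might miss steady states or trajectories on an attractor. We now show that a generic steady force, acting in one fixed direction, leaves no exceptional flows. Fix $e\in\mathbb R^n\setminus\{0\}$ and replace $f$ in (2.1) by $f+q(x)e$, with $q\in C^\infty(\Omega)$.

**Theorem 4.1.** *Let $\nu>0$. Let $F$ be the pressure $p$ or any element of $\mathcal O[u]\setminus\mathcal O$. There is a nonzero polynomial $P$ in $q$ and its spatial derivatives, with coefficients in $\mathcal O$, such that the following hold.*

1. *Suppose that $P[q]\ne0$ on a dense subset of $\Omega$. Then any two smooth solutions with the same data in an open set $U\subset\mathbb R\times\Omega$ have the same velocity in $U$.*
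2. *Let $\Omega=\mathbb T^n$. The set of $q$ for which $P[q]$ has no zero of infinite order is open and dense among smooth functions of zero mean. For such $q$ there are $\ell$ and $\theta>0$ such that (3.6) holds on $Z=[t,t+1]\times\mathbb T^n$ for all pairs of smooth solutions bounded by $R$ in $C^\ell(Z)$. The constant depends on $R$, but not on $t$ or on the pair.*

**Remark 4.2.**

1. Consider two solutions bounded in $C^\ell$ for $t\ge0$. By (2), if the difference of their data tends to zero in $L^2$, then the difference of their velocities tends to zero uniformly. Exponential decay of the former implies exponential decay of the latter.
2. The hypotheses exclude some natural ambiguities. A component of $\operatorname{curl}(\nu\Delta u-u\cdot\nabla u)$ is the same for all steady solutions with a given force. For $\nu=0$, a steady flow and its reverse have the same speed and pressure.

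**Proof.** Treat $q$ as an additional unknown. Let $\mathcal E$ be generated by the equations for both flows, by $F[u,p]-F[\tilde u,\tilde p]$, and by $\partial_tq$. Take a solution of $\mathcal E$ in a differential field $K\supset k$ with $w=u-\tilde u\neq0$. We will show that the spatial derivatives of $q$ are algebraically dependent over $k$.

With $\pi=p-\tilde p$, we have
$$\partial_tw+w\cdot\nabla u+(u-w)\cdot\nabla w+\nabla\pi-\nu\Delta w=0,\qquad\operatorname{div}w=0.\tag{4.1}$$
Linearize (2.1) and (4.1), and give $du,dp,dq,dw,d\pi$ the weights $0,1,2,-1,0$. The symbol equations are
$$
\begin{aligned}
\xi\hat p-\nu|\xi|^2\hat u&=\hat q\,e,&\qquad \xi\cdot\hat u&=0,\\
(w\cdot\xi)\hat u+\xi\hat\pi-\nu|\xi|^2\hat w&=0,& \xi\cdot\hat w&=0 .
\end{aligned}
$$
Put $e_\xi=e-(e\cdot\xi)\xi/|\xi|^2$. The solutions over $K(\xi)$ form the line
$$\hat p=\frac{e\cdot\xi}{|\xi|^2}\,\hat q,\qquad \hat u=-\frac{\hat q\,e_\xi}{\nu|\xi|^2},\qquad\hat\pi=0,\qquad\hat w=\frac{w\cdot\xi}{\nu|\xi|^2}\,\hat u .\tag{4.2}$$
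We need one more relation whose symbol does not vanish on this line. The polynomials $|\xi|^2$ and $e\cdot\xi$ are coprime, so
$$c\cdot e_\xi\ne0\quad\text{for every }c\in K^n\setminus\{0\}.\tag{4.3}$$

*Case $F\in\mathcal O[u]$.* Equality of the data gives
$$c\cdot du+F_u(\tilde u)\cdot dw=0,\qquad c=F_u(u)-F_u(\tilde u).$$
There are three possibilities.

- If $c\ne0$, the symbol of this relation is $c\cdot\hat u$.
- If $c=0$ and $F_u(u)\ne0$, its symbol is $F_u(u)\cdot\hat w$.
- If $F_u(u)=0$, let $j\ge2$ be the least positive order of a $u$-derivative of $F$ that is nonzero at $u$. It exists because $F\notin\mathcal O$. Some derivative $G$ of order $j-1$ then satisfies $G(u)=0$ and $G_u(u)\ne0$. Linearizing $G(u)=0$ gives the symbol $G_u(u)\cdot\hat u$.

By (4.3) and $w\ne0$, each of these symbols is nonzero on (4.2).

*Case $F=p$.* Now $\pi=0$, and the divergence of (4.1) reads
$$\sum_{i,j}\partial_iw_j\,\partial_j(2u-w)_i=0 .$$
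Let $W$ be the Jacobian matrix of $w$. The part of weight $1$ of the linearization has symbol $2\,\xi\cdot W\hat u$. If this is nonzero on (4.2), we have the required relation. Otherwise
$$|\xi|^2\,(\xi\cdot We)=(e\cdot\xi)\,(\xi\cdot W\xi).$$
Then $\xi\cdot W\xi=\mu|\xi|^2$ for some $\mu\in K$, and $\operatorname{tr}W=0$ forces $\mu=0$. So $\partial_iw_j+\partial_jw_i=0$ in $K$ for all $i,j$. These equations have the symbols $\xi_i\hat w_j+\xi_j\hat w_i$, which do not all vanish on (4.2).

In every case we have a generically elliptic system. Since $\partial_t\,dq=0$, Lemma 2.3 shows that a nonzero operator in $D$ annihilates $dq$. Thus the spatial derivatives of $q$ are algebraically dependent over $k$.

Lemma 2.2 now applies with $a=|w|^2$ and with $\mathcal J_0$ the ring of polynomials in the spatial derivatives of $q$. We obtain (3.7) with $P[q]$ in place of $P[u]$. Statement (1) and the estimate in (2) follow as in Theorem 3.6. The constants do not depend on $t$, because the coefficients do not.

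The set in (2) is open by compactness of $\mathbb T^n$. To prove density, choose $x_0$ at which some coefficient of $P$ is nonzero. The condition $P[q](x_0)\ne0$ is open and dense, so the trigonometric polynomials satisfying it are dense. For these, $P[q]$ is analytic and not identically zero, so it has no zero of infinite order. $\square$

## 5. Proofs of some lemmas

### 5.1. Proofs of Lemmas 2.1 and 2.2

**Proof of Lemma 2.1.** Denote the ring by $\mathcal R$, and choose a prime ideal $\mathfrak p\supset\mathcal E$ disjoint from $S$. The Taylor map
$$r\mapsto\sum_\alpha(\partial^\alpha r\bmod\mathfrak p)\,\frac{\zeta^\alpha}{\alpha!}$$
is a differential homomorphism into the domain $(\mathcal R/\mathfrak p)[[\zeta_0,\dots,\zeta_n]]$. It vanishes on $\mathcal E$ and nowhere on $S$. Pass to the field of fractions. $\square$

**Proof of Lemma 2.2.** Let $S$ consist of the products $a^NP$ with $N\ge0$ and $0\ne P\in\mathcal J_0$. If $S$ were disjoint from $\mathcal E$, Lemma 2.1 would give a homomorphism that is injective on $\mathcal J_0$ and nonzero on $a$. Its target field would contain $k$, contradicting the hypothesis. Hence some $a^NP$ lies in $\mathcal E$.

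Suppose that no power of $a\,\partial^\beta P$ lies in $\mathcal E$. Then Lemma 2.1 gives a differential field in which $a^NP=0$, $a\ne0$ and $\partial^\beta P\neq0$. This is impossible. $\square$

### 5.2. Proof of Lemma 2.3

**Proof.** Some maximal minor of the symbol is a nonzero polynomial over $K$. So the symbol is injective at some nonzero real $\xi$. After a linear change of the spatial derivations, we may take $\xi=(0,\dots,0,1)$.

Let $D'=K[\partial_t,\partial_1,\dots,\partial_{n-1}]$, which is left Noetherian. Let $M_\ell$ be the $K$-span of the derivatives $\partial^\alpha y_j$ of weight at most $\ell$. Fix $\ell_0$ larger than all $\omega_j$ and than the weights $\rho_i$ of all the relations.

Let $\ell>\ell_0$. Every derivative of weight $\ell$, except possibly the pure ones $\partial_n^{\ell-\omega_j}y_j$, lies in $D'M_{\ell-1}$. Apply $\partial_n^{\ell-\rho_i}$ to the $i$-th relation. This shows that the symbol matrix at $\xi$ maps the column of pure derivatives to a column with entries in $D'M_{\ell-1}$. The matrix has a left inverse over $K$, so $M_\ell\subset D'M_{\ell-1}$.

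Thus $\bigcup_\ell M_\ell$ is a finitely generated $D'$-module. For $y=y_j$, the increasing chain of submodules $\sum_{i<J}D'\partial_n^iy$ therefore stabilizes, and for some $J$
$$\partial_n^Jy=\sum_{i<J}B_i\,\partial_n^iy,\qquad B_i\in D' .$$
Write the $B_i$ with their coefficients on the left. If $\partial_ty=0$, all terms containing $\partial_t$ drop out, and we are left with a nonzero operator in $D$ that annihilates $y$. This proves (2). The same argument with $\partial_t$ omitted throughout proves (1). $\square$

### 5.3. Proof of Lemma 3.1

**Proof.** The differentials of the free derivatives are linearly independent over $K$. Hence the $D$-module generated by the $du_j$ in $M$ is $D^n/D(\partial_1,\dots,\partial_n)$. After localization,
$$\sum_jL_j\,du_j=0\ \text{ in }\widehat M\quad\Longleftrightarrow\quad L_j=A\partial_j\ \text{ for all $j$ and some }A\in\Psi.\tag{5.1}$$
Together with (3.1), this proves the statement about the basis. It is also clear that $dF\in V(u)$.

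Let $F\in\mathcal J\setminus\mathcal O$. By freeness, $dF=\sum L_j\,du_j$ is nonzero in $M$, where $L_j\in D$. Suppose that it vanishes in $\widehat M$. Then (5.1) gives $L_1\partial_2=L_2\partial_1$.

With coefficients written on the left, this is an identity between ordinary polynomials. So $L_1\in D\partial_1$, and hence $A\in D$. But then $dF=A\operatorname{div}du=0$ in $M$, a contradiction.

For the second class of observables, suppose that $c\cdot du+c'dp=0$ in $\widehat M$, where $(c,c')\in K^{n+1}$ is nonzero. Substitute $dp$ from (3.1). By (5.1), the leading symbol of the resulting row must be parallel to $\xi$.

If $c\ne0$, this symbol is $c$, which is not parallel to $\xi$. If $c=0$, it is a nonzero multiple of $\big(\sum_j\xi_j\partial_iu_j\big)_i$. This is parallel to $\xi$ only when $\nabla u$ is a scalar matrix, whereas $\partial_2u_1\ne0$ by freeness.

Thus $du_1,\dots,du_n,dp$ are linearly independent over $K$ in $\widehat M$, and hence in $M$. So $u_1,\dots,u_n,p$ are algebraically independent over $k$. For $F\in\mathcal O[u,p]\setminus\mathcal O$, the gradient $(F_u,F_p)$ is then nonzero at $(u,p)$, and $dF\ne0$ in $\widehat M$. $\square$

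### 5.4. Proof of Lemma 3.2

**Proof.** Any finite generating list of a $\Psi$-vector space contains a basis through which the other generators are expressed with coefficients in $\Psi^0$. Indeed, in a nontrivial relation, solve for a generator whose coefficient has the highest order. Discard this generator and repeat.

Apply this to the generators $du_j$ of $V(u)$. By (3.2), we get a basis $y$ such that the coordinates of $H_uy$ lie in $\Psi^0$.

Let $N\subset V(u)$ be $\partial_t$-invariant, and apply the same procedure to the images of $y$ in $V(u)/N$. This splits $y$ into $(y',y'')$, where $y''$ gives a basis of the quotient. It also gives a basis $z=y'+Sy''$ of $N$, with the entries of $S$ in $\Psi^0$. We have
$$H_uz=H_uy'+S\,H_uy''+[H_u,S]\,y''.$$
The last term has no $y'$-coordinates, so the $y'$-coordinates of $H_uz$ lie in $\Psi^0$. By invariance, $H_uz=Cz$ for some matrix $C$, and its entries are exactly these coordinates. $\square$

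## 6. Final remarks

1. The results depend on the nonlinearity. For the periodic Stokes system, adding the shear flow (1.1) to any solution changes neither $u_3$ nor $p$. In our proof, advection supplies the term $w\cdot\xi$ in (3.3).
2. The proof of Theorem 3.3 shows that $V(u)\cap V(\tilde u)=0$ whenever $(u,p)$ is free and $\tilde u\ne u$. So no observable of a free solution can equal any differential polynomial in a solution with a different velocity.
3. The argument establishes the existence of $A$, $B$ and $P$, but gives no bound on their orders or on the exponent $\theta$. We have not computed them.
4. We have proved uniqueness and stability for smooth solutions from data on open sets. We make no claim that a particular assimilation algorithm converges when it is fed coarse samples of one scalar field.

## References

[1] A. Azouani, E. Olson, E. S. Titi, Continuous data assimilation using general interpolant observables, *J. Nonlinear Sci.* 24 (2014), 277–304.

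[2] G. Bal, Hybrid inverse problems and redundant systems of partial differential equations, *Contemp. Math.* 615 (2014), 15–47.

[3] A. Biswas, R. Price, Continuous data assimilation for the three-dimensional Navier–Stokes equations, *SIAM J. Math. Anal.* 53 (2021), 6697–6723.

[4] H. Byrne, H. Harrington, A. Ovchinnikov, G. Pogudin, H. Rahkooy, P. Soto, Algebraic identifiability of partial differential equation models, arXiv:2402.04241.

[5] J. Charney, M. Halem, R. Jastrow, Use of incomplete historical data to infer the present state of the atmosphere, *J. Atmos. Sci.* 26 (1969), 1160–1163.

[6] S. Diop, M. Fliess, Nonlinear observability, identifiability, and persistent trajectories, *Proc. 30th IEEE Conf. on Decision and Control* (1991), 714–719.

[7] A. Douglis, L. Nirenberg, Interior estimates for elliptic systems of partial differential equations, *Comm. Pure Appl. Math.* 8 (1955), 503–538.

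[8] A. Farhat, E. Lunasin, E. S. Titi, Abridged continuous data assimilation for the 2D Navier–Stokes equations utilizing measurements of only one component of the velocity field, *J. Math. Fluid Mech.* 18 (2016), 1–23.

[9] A. Farhat, E. Lunasin, E. S. Titi, On the Charney conjecture of data assimilation employing temperature measurements alone: the paradigm of 3D planetary geostrophic model, arXiv:1608.04770.

[10] A. Farhat, E. Lunasin, E. S. Titi, A data assimilation algorithm: the paradigm of the 3D Leray-$\alpha$ model of turbulence, in *Partial Differential Equations Arising from Physics and Geometry*, Cambridge Univ. Press, 2019.

[11] C. Foias, R. Temam, Gevrey class regularity for the solutions of the Navier–Stokes equations, *J. Funct. Anal.* 87 (1989), 359–369.

[12] F. Fossella, L. Biferale, A. Carrassi, M. Cencini, M. Desbrun, K. Um, Reconstructing Rayleigh–Bénard flows from temperature-only measurements using the Ensemble Kalman Filter, arXiv:2611.04795.

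[13] M. Ghil, B. Shkoller, V. Yangarber, A balanced diagnostic system compatible with a barotropic prognostic model, *Mon. Weather Rev.* 105 (1977), 1223–1238.

[14] J. Johnson, Kähler differentials and differential algebra, *Ann. of Math.* 89 (1969), 92–98.

[15] P. Kuchment, D. Steinhauer, Stabilizing inverse problems by internal data, *Inverse Problems* 28 (2012), 084007.

[16] J.-L. Lions, E. Zuazua, A generic uniqueness result for the Stokes system and its control theoretical consequences, in *Partial Differential Equations and Applications*, Dekker, 1996, 221–235.

[17] J. C. McConnell, J. C. Robson, *Noncommutative Noetherian Rings*, Amer. Math. Soc., 2001.

[18] K. Nishioka, Algebraic independence of Painlevé first transcendents, *Funkcial. Ekvac.* 47 (2004), 351–360.

[19] J. Sun, D. W. Flicker, D. K. Lilly, Recovery of three-dimensional wind and temperature fields from simulated single-Doppler radar data, *J. Atmos. Sci.* 48 (1991), 876–890.
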